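\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{cite}
\usepackage{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Tn}{\mathbb{T}^n}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\Wp}{\mathcal{W}_p}
\newcommand{\dwp}{d_{\Wp}}
\newcommand{\pot}{\mathcal{T}}
\newcommand{\isom}{\mathrm{Isom}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}

\title[A short proof of rigidity for Wasserstein tori and spheres]
{A short proof of the isometric rigidity of Wasserstein tori and spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Geh\'er, Titkos and Virosztek that the
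$p$-Wasserstein spaces over tori and spheres are isometrically rigid for every
$p\geq1$. The proof reads off the atoms of a measure from its distances to
measures supported on two antipodal points, and it rests on the equality cases
of elementary inequalities.
\end{abstract}

\maketitle

\section{Introduction}

A distance between probability measures on a metric space $X$ is usually built
from the metric of $X$, and so it inherits the symmetries of $X$. It is harder
to decide whether it has any others. The $p$-Wasserstein space $\Wp(X)$ is
called \emph{isometrically rigid} if it has none. Three examples show the range
of possible answers.
\begin{itemize}
\item[-] The space $\mathcal{W}_2(\R^n)$ is not rigid. For instance, one may
rotate every measure about its own barycentre \cite{Kloeckner}.
\item[-] The space $\mathcal{W}_2(X)$ is rigid if $X$ is a negatively curved,
geodesically complete Hadamard space \cite{BK}.
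\item[-] The space $\Wp([0,1])$ is rigid for $p>1$, while
$\mathcal{W}_1([0,1])$ has isometries that split Dirac masses \cite{line}.
\end{itemize}

Among compact manifolds, Santos-Rodr\'iguez \cite{SR} settled those of positive
curvature for $p=2$, and the rank one symmetric spaces, spheres included, for
$p>1$. Geh\'er, Titkos and Virosztek \cite{GTV} then proved rigidity over the
torus $\Tn$ and the sphere $\Sn$ for all $p\geq1$. They recover measures in
general position from limits of second differences of the Wasserstein
potential. The torus with $p=2$ needs a further and longer argument, which
involves marginals, centres of mass and bisectors, and treats $n=2$ and
$n\geq3$ separately. More recently, Lenze \cite{Lenze} solved the case $p=2$
for all complete connected Riemannian manifolds by means of tangent cones,
orbifolds and the de Rham decomposition, relying on \cite{GTV} for the circle.
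For rigidity beyond manifolds see \cite{BSTV,CGKS,KT}.\\

The aim of this note is to prove the result of \cite{GTV} in a simpler way. It
is stated below as \textbf{Theorem \ref{thm:torus}} and
\textbf{Theorem \ref{thm:sphere}}. The key is the following criterion, which is
the same for both spaces and all $p$. If $D$ is the diameter and $x^*$ is the
antipode of $x$, then
\[
\mu(\{x\})\geq t
\quad\Longleftrightarrow\quad
\dwp^p\big(\mu,\,t\delta_x+(1-t)\delta_{x^*}\big)=\dwp^p(\mu,\delta_{x^*})-tD^p.
\]
It reduces the problem to the measures $t\delta_x+(1-t)\delta_{x^*}$, and these
can be handled directly. No potential is differentiated, and nothing is needed
about geodesics or tangent cones of Wasserstein spaces.

Several ingredients come from earlier work. The potential and
Lemma \ref{lem:dirac} are taken from \cite{GTV}. Both \cite{SR} and the
quadratic case of \cite{GTV} fix two-point measures before turning to general
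ones. Locating a support by integrating a function of constant sign is a device
used in \cite{SR}, and so is the midpoint step of Lemma \ref{lem:one}. For the
torus with $p=2$ we use, as \cite{GTV} does, Kloeckner's idea that the distance
detects orthogonality of supports \cite[Lemma 6.2]{Kloeckner}. All of these
steps are proved below. What is new, as far as we know, is the reduction by the
above criterion and the treatment of the torus through $2^n$ of its points.

\section{Antipodal test measures}

We first fix the notation and then prove the lemmas that the two spaces share.
Let $n\geq1$ and $1\leq p<\infty$. The torus $\Tn=\R^n/\Z^n$ and the unit sphere
$\Sn\subset\R^{n+1}$ carry the metrics
\[
\varrho(x,y)=\Big(\sum_{j=1}^n\operatorname{dist}(x_j-y_j,\Z)^2\Big)^{1/2}
\qquad\text{and}\qquad
\sphericalangle(x,y)=\arccos\inner{x}{y}.
\]
Throughout, $(X,r)$ is one of these spaces, and $D$ is its diameter, that is,
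$\sqrt n/2$ or $\pi$. Exactly one point lies at distance $D$ from a given $x$.
This is the \emph{antipode} $x^*$, which equals $x+(\frac12,\dots,\frac12)$ on
the torus and $-x$ on the sphere.

The space $\Wp(X)$ consists of the Borel probability measures on $X$. A
\emph{coupling} of $\mu$ and $\nu$ is a probability measure $\gamma$ on
$X\times X$ with marginals $\mu$ and $\nu$. Its \emph{cost} is
$\int r^p\dd\gamma$, and $\dwp^p(\mu,\nu)$ is the infimum of these costs. We
use three standard facts \cite[Chapters 4 and 6]{Villani}: the infimum is
attained, $\dwp$ metrizes weak convergence, and the finitely supported measures
are dense. We write $S(\mu)$ for the support of $\mu$, and
\[
\pot_\mu(x):=\dwp^p(\mu,\delta_x)=\int_X r(z,x)^p\dd\mu(z)
\]
for its \emph{Wasserstein potential}. An isometry is a bijection that preserves
distances. Every $\psi\in\isom(X)$ induces an isometry $\psi_\#$ of $\Wp(X)$ by
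push-forward, and isometric rigidity means that there are no others. We call an
isometry of $\Wp(X)$ \emph{normalized} if it fixes every Dirac mass.

\begin{lemma}\label{lem:dirac}
Every isometry $\Phi$ of $\Wp(X)$ is of the form $\psi_\#\circ\Phi_0$, where
$\psi\in\isom(X)$ and $\Phi_0$ is normalized.
\end{lemma}

\begin{proof}
If $\dwp(\mu,\nu)=D$, then $\mu\otimes\nu$ has cost at least $D^p$, so $r=D$ on
$S(\mu)\times S(\nu)$. As antipodes are unique, $\mu$ and $\nu$ are Dirac
masses. Conversely, $\dwp(\delta_x,\delta_{x^*})=D$ for all $x$. Hence $\Phi$
permutes the Dirac masses, say $\Phi(\delta_x)=\delta_{\psi(x)}$. Since
$\dwp(\delta_x,\delta_y)=r(x,y)$, the map $\psi$ is an isometry, and we take
$\Phi_0=(\psi^{-1})_\#\circ\Phi$.
\end{proof}

So we must show that the identity is the only normalized isometry. The next
lemma reduces this to the \emph{test measures}
\[
\eta_{x,t}:=t\delta_x+(1-t)\delta_{x^*}\qquad(x\in X,\ 0\leq t\leq1).
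\]

\begin{lemma}\label{lem:key}
For all $\mu\in\Wp(X)$, $x\in X$ and $0\leq t\leq 1$,
\begin{equation}\label{eq:key}
\mu(\{x\})\geq t
\quad\Longleftrightarrow\quad
\dwp^p(\mu,\eta_{x,t})=\dwp^p(\mu,\delta_{x^*})-tD^p.
\end{equation}
Consequently, an isometry $\Phi$ that fixes all test measures is the identity.
\end{lemma}

\begin{proof}
The couplings of $\mu$ and $\eta_{x,t}$ are the measures
$\sigma\otimes\delta_x+(\mu-\sigma)\otimes\delta_{x^*}$, where
$0\leq\sigma\leq\mu$ and $\sigma(X)=t$. Such a coupling has cost
\[
\dwp^p(\mu,\delta_{x^*})-\int_X\big(r(z,x^*)^p-r(z,x)^p\big)\dd\sigma(z).
\]
The integrand is at most $D^p$, with equality exactly at $z=x$. Thus the cost
is at least $\dwp^p(\mu,\delta_{x^*})-tD^p$, with equality exactly when
$\sigma=t\delta_x$. This choice of $\sigma$ is admissible if and only if
$\mu(\{x\})\geq t$. Since an optimal coupling exists, \eqref{eq:key} follows.

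If $\Phi$ fixes all test measures, among them $\delta_{x^*}=\eta_{x,0}$, then
\eqref{eq:key} gives $\Phi(\mu)(\{x\})=\mu(\{x\})$ for all $\mu$ and $x$. So
$\Phi$ fixes the finitely supported measures, and these are dense.
\end{proof}

To see that the test measures are fixed, we locate the supports of their
images.

\begin{lemma}\label{lem:support}
Let $\Phi$ be a normalized isometry and let $\mu\in\Wp(X)$. Then
$\pot_{\Phi(\mu)}=\pot_\mu$, and the following hold.
\begin{itemize}
\item[(a)] Let $f=c_0+\sum_{i=1}^k c_i\,r(\cdot,x_i)^p$ with $c_i\in\R$ and
$x_i\in X$. If $f$ vanishes on $S(\mu)$ and does not change sign on
$S(\Phi(\mu))$, then $f$ vanishes on $S(\Phi(\mu))$.
\item[(b)] If $x\neq y$ and both $\mu$ and $\Phi(\mu)$ are supported in
$\{x,y\}$, then $\Phi(\mu)=\mu$.
\end{itemize}
\end{lemma}

\begin{proof}
The potentials agree because $\Phi$ fixes the Dirac masses. Hence
$\int f\dd\Phi(\mu)=\int f\dd\mu=0$, and (a) follows since $f$ is continuous. A
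measure $\nu$ on $\{x,y\}$ is determined by the value
$\pot_\nu(y)=\nu(\{x\})\,r(x,y)^p$, which gives (b).
\end{proof}

As a first application, we settle $p=1$ for both spaces at once.

\begin{lemma}\label{lem:one}
If $p=1$, then a normalized isometry $\Phi$ fixes every measure of the form
$\mu=t\delta_x+(1-t)\delta_y$. In particular, it fixes all test measures.
\end{lemma}

\begin{proof}
By continuity we may assume that $x\neq y$ and that these points are joined by
a unique shortest path $I$. Indeed, such pairs are dense: on the sphere it
suffices that $y\neq\pm x$, and on the torus that no $x_j-y_j$ lies in
$\frac12\Z$. The function $r(\cdot,x)+r(\cdot,y)-r(x,y)$ is nonnegative and its
zero set is $I$, so $S(\Phi(\mu))\subseteq I$ by Lemma \ref{lem:support}(a).
Let $m$ be the midpoint of $I$. On $I$, the function $\frac12r(x,y)-r(\cdot,m)$
is nonnegative and vanishes exactly at $x$ and $y$. A second use of
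Lemma \ref{lem:support}(a) gives $S(\Phi(\mu))\subseteq\{x,y\}$, and
Lemma \ref{lem:support}(b) applies.
\end{proof}

\section{Isometric rigidity over the torus}

For $p>1$ the whole argument takes place on the finite set
$Q:=\{0,\frac12\}^n\subset\Tn$.

\begin{lemma}\label{lem:cube}
Let $p>1$ and let $\Phi$ be a normalized isometry of $\Wp(\Tn)$. If
$S(\mu)\subseteq Q$, then $S(\Phi(\mu))\subseteq Q$.
\end{lemma}

\begin{proof}
Put $m=(\frac14,\dots,\frac14)$ and
$f=\varrho(\cdot,m)^p+\varrho(\cdot,m^*)^p-2(D/2)^p$. By the triangle
inequality and the strict convexity of $s\mapsto s^p$, we have $f\geq0$, and
$f(z)=0$ if and only if $\varrho(z,m)=\varrho(z,m^*)=D/2$. Every $z\in Q$
satisfies this condition. No other point does, because with
$a_j=\operatorname{dist}(z_j-\frac14,\Z)$ we have
\[
\varrho(z,m)^2+\varrho(z,m^*)^2
=\sum_{j=1}^n\Big(a_j^2+\big(\tfrac12-a_j\big)^2\Big)
=\frac{D^2}{2}+2\sum_{j=1}^n\big(a_j-\tfrac14\big)^2,
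\]
and $a_j=\frac14$ means that $z_j\in\{0,\frac12\}$. So the zero set of $f$ is
$Q$, and Lemma \ref{lem:support}(a) applies.
\end{proof}

\begin{theorem}\label{thm:torus}
For all $n\geq1$ and $p\geq1$, every isometry of $\Wp(\Tn)$ is of the form
$\psi_\#$ with $\psi\in\isom(\Tn)$.
\end{theorem}

\begin{proof}
By Lemmas \ref{lem:dirac} and \ref{lem:key}, it suffices to show that a
normalized isometry $\Phi$ fixes each test measure $\eta=\eta_{x,t}$. For $p=1$
this is Lemma \ref{lem:one}, so let $p>1$. After conjugating $\Phi$ by a
translation, we may assume that $x^*=0$ and $x=(\frac12,\dots,\frac12)$. Then
$S(\Phi(\eta))\subseteq Q$ by Lemma \ref{lem:cube}. In view of
Lemma \ref{lem:support}(b), it remains to show that
$S(\Phi(\eta))\subseteq\{x,x^*\}$.\\

\emph{Case (a) -- The exponent $p\neq2$.}
If $z\in Q$ has $k$ nonzero coordinates, then
\[
\varrho(z,x^*)^p+\varrho(z,x)^p-D^p
=D^p\Big(\big(\tfrac kn\big)^{p/2}+\big(1-\tfrac kn\big)^{p/2}-1\Big).
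\]
This vanishes at $x$ and $x^*$. At all other points of $Q$ it is positive if
$p<2$ and negative if $p>2$. Lemma \ref{lem:support}(a) gives the claim.\\

\emph{Case (b) -- The exponent $p=2$.}
By continuity we may assume that $t$ is irrational. Doubling the coordinates,
we identify $Q$ with $\{0,1\}^n\subset\R^n$. Then $x^*=0$,
$x=\one:=(1,\dots,1)$, and
\begin{equation}\label{eq:cost}
4\varrho(z,w)^2=\inner{\one}{z+w}-2\inner{z}{w}\qquad(z,w\in Q).
\end{equation}
Let $e^1,\dots,e^n\in Q$ be the standard basis vectors. For a measure $\mu$ on
$Q$, let $b(\mu)=\int z\dd\mu(z)\in\R^n$ be its barycentre. By \eqref{eq:cost}
we have $4\pot_\mu(e^j)-4\pot_\mu(0)=1-2b(\mu)_j$, so $b(\Phi(\mu))=b(\mu)$.
Again by \eqref{eq:cost}, the cost of the product coupling of two measures on
$Q$ depends only on their barycentres. Hence $\Phi$ preserves this cost too.

Put $\theta=\frac1n\sum_{j=1}^n\delta_{e^j}$. Each of the points $0$ and $\one$
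is equidistant from $e^1,\dots,e^n$, so all couplings of $\eta$ and $\theta$
have the same cost. In particular, $\eta\otimes\theta$ is optimal, and
therefore so is $\Phi(\eta)\otimes\Phi(\theta)$. Take $z,z'\in S(\Phi(\eta))$
and $w,w'\in S(\Phi(\theta))$. For small $\varepsilon$ of either sign, adding
$\varepsilon(\delta_z-\delta_{z'})\otimes(\delta_w-\delta_{w'})$ to
$\Phi(\eta)\otimes\Phi(\theta)$ gives another coupling, and it changes the cost
by $-\frac\varepsilon2\inner{z-z'}{w-w'}$. Thus $\inner{z-z'}{w-w'}=0$.
Averaging over $z'$ with respect to $\Phi(\eta)$, whose barycentre is $t\one$,
we get
\[
\inner{z}{w-w'}=t\,\inner{\one}{w-w'}.
\]
Both inner products are integers and $t$ is irrational, so both are zero.

The vanishing of $\inner{\one}{w-w'}$ says that all points of $S(\Phi(\theta))$
have the same coordinate sum. Since $b(\Phi(\theta))=\frac1n\one$, this sum is
$1$ and $S(\Phi(\theta))=\{e^1,\dots,e^n\}$. The vanishing of $\inner{z}{w-w'}$
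now says that $z_i=z_j$ for all $i$ and $j$. Hence $z\in\{0,\one\}$, as
required.
\end{proof}

\section{Isometric rigidity over the sphere}

On the sphere, one application of Lemma \ref{lem:support}(a) is enough for all
$p>1$.

\begin{theorem}\label{thm:sphere}
For all $n\geq1$ and $p\geq1$, every isometry of $\Wp(\Sn)$ is of the form
$\psi_\#$ with $\psi\in\isom(\Sn)$.
\end{theorem}

\begin{proof}
By Lemmas \ref{lem:dirac} and \ref{lem:key}, it again suffices to show that a
normalized isometry $\Phi$ fixes each $\eta_{x,t}$, and Lemma \ref{lem:one}
covers $p=1$. Let $p>1$. Since
$\sphericalangle(z,x)+\sphericalangle(z,-x)=\pi$ for all $z\in\Sn$, the
function
\[
z\longmapsto\pi^p-\sphericalangle(z,x)^p-\sphericalangle(z,-x)^p
\]
is nonnegative and vanishes exactly at $x$ and $-x$. Lemma \ref{lem:support}(a)
gives $S(\Phi(\eta_{x,t}))\subseteq\{x,-x\}$, and so
$\Phi(\eta_{x,t})=\eta_{x,t}$ by Lemma \ref{lem:support}(b).
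\end{proof}

\begin{thebibliography}{99}

\bibitem{BSTV}
Z.~M. Balogh, E. Str\"oher, T. Titkos and D. Virosztek,
\emph{A generic $p$-Wasserstein space is isometrically rigid},
arXiv:2611.19372.

\bibitem{BK}
J. Bertrand and B. Kloeckner,
\emph{A geometric study of Wasserstein spaces: isometric rigidity in negative
curvature}, Int. Math. Res. Not. IMRN (2016), no.~5, 1368--1386.

\bibitem{CGKS}
M. Che, F. Galaz-Garc\'ia, M. Kerin and J. Santos-Rodr\'iguez,
\emph{Isometric rigidity of metric constructions with respect to Wasserstein
spaces}, arXiv:2410.14648.

\bibitem{line}
G.~P. Geh\'er, T. Titkos and D. Virosztek,
\emph{Isometric study of Wasserstein spaces -- the real line},
Trans. Amer. Math. Soc. \textbf{373} (2020), 5855--5883.

\bibitem{GTV}
G.~P. Geh\'er, T. Titkos and D. Virosztek,
\emph{Isometric rigidity of Wasserstein tori and spheres},
Mathematika \textbf{69} (2023), 20--32; arXiv:2203.04054.

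\bibitem{KT}
G. Kiss and T. Titkos,
\emph{Isometric rigidity of Wasserstein spaces: the graph metric case},
arXiv:2201.01076.

\bibitem{Kloeckner}
B. Kloeckner,
\emph{A geometric study of Wasserstein spaces: Euclidean spaces},
Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{9} (2010), 297--323.

\bibitem{Lenze}
D. Lenze,
\emph{Rigidity of Wasserstein spaces over Riemannian manifolds},
arXiv:2606.21986.

\bibitem{SR}
J. Santos-Rodr\'iguez,
\emph{Isometric rigidity of compact Wasserstein spaces},
arXiv:2102.08725.

\bibitem{Villani}
C. Villani,
\emph{Optimal Transport: Old and New},
Grundlehren Math. Wiss. 338, Springer, Berlin, 2009.

\end{thebibliography}

\end{document}
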